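\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{Coamoebas of curves and the monodromy of Euler--Mellin integrals}
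\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every lattice polygon $\Delta$, we prove that the polynomials with Newton polygon $\Delta$ whose closed coamoeba misses a given point form, up to scaling, a contractible set. In particular, every component of the complement of the closed coamoeba of a curve can be deformed into a lopsided one. It follows that all Euler--Mellin integrals in two variables with given Newton polygons are branches of a single Mellin--Barnes integral, so that they lie in one orbit of the $A$-hypergeometric monodromy group. The proof removes the lattice points of $\Delta$ one at a time, using sums of squares on real toric surfaces.
\end{abstract}

\maketitle
\parskip=1ex
\parindent0pt

\section{Introduction}\label{sec:intro}

Two solutions of the Gauss hypergeometric equation can be obtained from the single formula
\[
\int_{\Arg^{-1}(\theta)}\frac{z_1^{s_1}z_2^{s_2}}{(1+iz_1+iz_2+cz_1z_2)^t}\,\frac{dz_1\wedge dz_2}{z_1z_2},
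\]
where $c$ is near $1$ and $\Arg$ is the coordinatewise argument, by taking $\theta=(0,0)$ and $\theta=(\pi,\pi)$. Berkesch, Forsg{\aa}rd, and Passare \cite[\S4]{BFP} observed that each of these solutions is an analytic continuation of the other. They did so by moving the coefficients of the denominator in such a way that its zeros never meet the domain of integration.

The integral above is an example of an \emph{Euler--Mellin integral}. These were introduced in \cite{BFP}, following work of Nilsson and Passare \cite{NP}. A polynomial $f$ has such an integral for each component $\Theta$ of the complement of its closed coamoeba, and each integral is an $A$-hypergeometric function of the coefficients of $f$. Some components are \emph{lopsided}, which means that they contain a point $\theta$ over which all terms of $f$ lie in an open half-plane. Lopsided components are classified by the order map of Forsg{\aa}rd and Johansson \cite{FJ}. Their integrals are identified in \cite[\S5]{BFP} with the Mellin--Barnes integrals from which Beukers \cite{Beu} computes monodromy. The other components depend on cancellation among the terms of $f$, and this identification does not apply to them. One would like to know whether they give new functions, or only new branches of the known ones.

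In this paper we answer this question in two variables, for arbitrary Newton polygons. Let $\Omega_\Delta$ be the set of polynomials with Newton polygon $\Delta$ whose closed coamoeba does not contain the origin. This is the natural domain of the Euler--Mellin integral over the positive quadrant. Our main result, Theorem~\ref{thm:main}, states that
\[
\Omega_\Delta/\CC_*\ \text{ is contractible for every lattice polygon } \Delta.
\]
Thus a pair $(f,\Theta)$ has no deformation invariant other than the Newton polygon of $f$. We deduce in Theorem~\ref{thm:monodromy} that every Euler--Mellin integral in two variables is an analytic continuation of one explicit Mellin--Barnes integral, along a path that does not depend on the exponents. This holds for any number of polynomials and at all parameters, resonant or not.

For amoebas, Rullg{\aa}rd \cite{Rul} asked whether the polynomials that have a complement component of a given order form a connected set; see \cite{TW} for the case of a simplex with one inner term. Theorem~\ref{thm:main} settles the corresponding question for coamoebas of curves. The space of coamoebas has been studied for circuits by Forsg{\aa}rd \cite{For}, but we know of no earlier result of this kind for general polygons. For a segment the statement is easy, since one can move the roots, and for a multiple of the standard triangle one can use projective transformations. Neither device is available in general, and straight lines do not suffice, as we show in \S\ref{sec:example}.

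Our proof resembles Routh's algorithm for counting the roots of a polynomial in a half-plane. We write $f=g+ih$ and alternately replace $h$ and $g$ by polynomials with fewer terms, keeping the signs of each on the zero set of the other. Division with remainder is replaced by Theorem~\ref{thm:sos}, which finds a nonnegative combination of $g$ and $h$ with coefficients of small support. The lowering of degrees by means of sums of squares goes back to Hilbert \cite{Hil}; see \cite{BSSV} for other surfaces than the plane. From Blekherman \cite{Ble12,Ble15} we take the method of writing a separating functional on a finite complete intersection, where its signature can be compared with an inequality of Cayley--Bacharach type. The additional point needed here is that the argument of $f$ can be held fixed along all edges of $\Delta$ but one. This is what allows a deleted monomial to be put back afterwards.

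Our deformations use all lattice points of $\Delta$, and our method is specific to surfaces. We do not settle the analogous questions for deformations with a fixed sparse support, or for three or more variables.

\subsection*{Outline}
The main theorem is stated in \S\ref{sec:coamoebas}. We prove the algebraic result on which it rests in \S\ref{sec:sos}, and the theorem itself in \S\ref{sec:removal}. The consequences for Euler--Mellin integrals are drawn in \S\ref{sec:monodromy}, and \S\ref{sec:example} is devoted to an example.

\section{Coamoebas and completely nonvanishing polynomials}\label{sec:coamoebas}

Let $\Delta\subseteq\RR^2$ be a convex lattice polygon, two-dimensional unless otherwise stated, and put $A=\Delta\cap\ZZ^2$. For $S\subseteq A$, we identify $\CC^S$ and $\RR^S$ with the spaces of complex and real Laurent polynomials $f=\sum_{\alpha\in S}c_\alpha z^\alpha$. For a face $\Gamma$ of $\Delta$, let $f_\Gamma$ be the sum of the terms of $f$ with exponents in $\Gamma$. We count $\Delta$ among its faces, and we write $\RR_+=(0,\infty)$.

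\begin{dfn}
The set $\Omega_\Delta$ consists of those $f\in\CC^A$ such that, for every face $\Gamma$ of $\Delta$, the polynomial $f_\Gamma$ has no zero on $\RR_+^2$.
\end{dfn}

In the language of \cite{NP,BFP}, these are the polynomials with Newton polygon $\Delta$ that are \emph{completely nonvanishing} on $\RR_+^2$. The \emph{coamoeba} $\cA'_f$ is the image of the zero set of $f$ in $(\CC_*)^2$ under $\Arg\colon(\CC_*)^2\to\TT^2=(\RR/2\pi\ZZ)^2$. Put
\[
\theta\cdot f:=\sum_{\alpha} c_\alpha e^{i\<\alpha,\theta\>}z^\alpha.
\]
By a theorem of Johansson \cite{Joh} and Nisse and Sottile \cite{NS}, a polynomial $f$ with Newton polygon $\Delta$ satisfies
\begin{equation}\label{eq:closure}
\theta\notin\overline{\cA'_f}\quad\Longleftrightarrow\quad \theta\cdot f\in\Omega_\Delta.
\end{equation}

\begin{thm}\label{thm:main}
Let $v$ be a vertex of a lattice polygon $\Delta$. Then $\{f\in\Omega_\Delta\mid c_v=1\}$ is contractible. Equivalently, the coefficient $c_v\colon\Omega_\Delta\to\CC_*$ is a homotopy equivalence.
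\end{thm}

\begin{cor}
The space of pairs $(f,\theta)$, where $f$ has Newton polygon $\Delta$ and $\theta\in\TT^2\setminus\overline{\cA'_f}$, is homotopy equivalent to a three-dimensional torus. Each such pair can be deformed within this space, with $\theta$ fixed, until all coefficients of $\theta\cdot f$ are positive.
\end{cor}
\begin{proof}
By \eqref{eq:closure}, the map $(f,\theta)\mapsto(\theta\cdot f,\theta)$ is a homeomorphism onto $\Omega_\Delta\times\TT^2$.
\end{proof}

\begin{example}\label{ex:segment}
The theorem also holds for a lattice segment of length $k$. In suitable coordinates $f=\prod_{j=1}^k(1+u_jz_1)$, and the condition is that each $u_j$ lies in $\CC\setminus(-\infty,0]$. Moving all $u_j$ linearly to $1$ gives a contraction.
\end{example}

We shall work on a compactification of $\RR^2_+$. Let $w:=\sum_{\alpha\in A}z^\alpha$, and let $K$ be the closure of the image of
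\[
\RR_+^2\ni z\longmapsto x=(x_\alpha)_{\alpha\in A},\qquad x_\alpha=z^\alpha/w(z).
\]
This is the nonnegative part of the toric surface of $\Delta$. It is homeomorphic to $\Delta$, and it is a disjoint union of strata indexed by the faces of $\Delta$; see \cite[\S\S4.1--4.2]{Ful}. The stratum of $\Gamma$ consists of the points with $x_\alpha=z^\alpha/w_\Gamma(z)$ for $\alpha\in\Gamma$ and $x_\alpha=0$ otherwise, where $z\in\RR^2_+$. The stratum of a vertex $v$ is a single point $e_v$.

We regard $f\in\CC^A$ as the continuous function $x\mapsto\sum_\alpha c_\alpha x_\alpha$ on $K$, which extends $f/w$. Then
\[
\Omega_\Delta=\{f\in\CC^A\mid f \text{ has no zero on } K\}.
\]

\begin{dfn}
An \emph{arc} of $\Delta$ is either a vertex, or a connected union of closed edges that omits at least one edge. For an arc $I$, we denote by $K_I$ the union of the strata of the faces contained in $I$.
\end{dfn}

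The set $K_I$ is compact, and every polynomial in $\CC^{A\setminus I}$ vanishes on it.

\section{Sums of squares on toric surfaces}\label{sec:sos}

The goal of this section is the following result.

\begin{thm}\label{thm:sos}
Let $I$ be an arc of $\Delta$ and let $v\in I$ be a vertex. Let $g,h\in\RR^A$ be nonzero and coprime as Laurent polynomials, and assume that at least one of them has Newton polygon $\Delta$. Suppose that $g$ and $h$ have no common zero on $K$, and that $g$ has no zero on $K_I$. Then there are $a\in\RR^{A\setminus\{v\}}$, $b\in\RR^{A\setminus I}$, and $\delta>0$ such that
\begin{equation}\label{eq:sos}
g(x)a(x)+h(x)b(x)\ \geq\ \delta\sum_{\alpha\in A\setminus\{v\}}x_\alpha^2\qquad\text{for all } x\in K.
\end{equation}
\end{thm}

We first pass from the quadrant to a closed real surface. Let $X$ be the smooth projective toric surface given by a refinement of the normal fan of $\Delta$ in which every two-dimensional cone is subdivided. It is defined over $\RR$. Its boundary $\partial=\sum_\rho D_\rho$ is an anticanonical cycle of rational curves, indexed by the rays $\rho$ of the fan, and adjacent curves meet in real points. Let $D$ be the sum of those $D_\rho$ for which the face of $\Delta$ exposed by $\rho$ lies in $I$, and put $D^c=\partial-D$. Then $D$ is a nonempty connected chain.

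We use the following standard facts \cite[\S\S3.4--3.5 and 5.3]{Ful}. A divisor $M$ on $X$ is nef if $M\cdot D_\rho\geq0$ for all $\rho$. In that case
\begin{equation}\label{eq:pick}
h^0(M)=\chi(M)=1+\tfrac12\,M\cdot(M+\partial).
\end{equation}
If moreover $M^2>0$, then $M\cdot\partial\geq3$, since this number is the lattice perimeter of a polygon.

Let $L$ be the nef divisor with polygon $2\Delta$. As $I$ omits an edge, we have $L\cdot D^c>0$. Consider the real sections
\[
G(z)=g(z_1^2,z_2^2)\quad\text{and}\quad H(z)=h(z_1^2,z_2^2)
\]
of $L$. Squaring the coordinates extends to a map $X(\RR)\to K$, which takes $D(\RR)$ into $K_I$. Hence $G$ and $H$ have no common real zero, and $G$ has no real zero on $D$. They have no common component that meets the torus, as $g$ and $h$ are coprime. They have no common boundary component, as one of them has Newton polygon $2\Delta$. If $s_D$ is the equation of $D$, it follows that
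\[
Z:=\{G=Hs_D=0\}\subseteq X
\]
is a finite scheme, defined over $\RR$, without real points. We do not assume that it is reduced.

\begin{lem}\label{lem:rank}
Every nonempty subscheme $Z'\subseteq Z$ imposes more than $\frac12\deg Z'$ independent conditions on $H^0(L)$.
\end{lem}
\begin{proof}
We work over $\CC$. The space $U=H^0(\cI_{Z'}(L))$ contains $G$. Let $F$ be its fixed divisor, put $M=L-F$, and let $Z''$ be the residual scheme, with ideal $(\cI_{Z'}:\cI_F)$. Then
\[
\deg Z'=\deg(Z'\cap F)+\deg Z''.
\]
Division by the equation of $F$ identifies $U$ with $U'=H^0(\cI_{Z''}(M))$. This system has no fixed component, so $M$ is nef. The number of conditions imposed by $Z'$ is $r_1+r_2$, where
\[
r_1=h^0(L)-h^0(M)\geq0\quad\text{and}\quad r_2=h^0(M)-\dim U'\geq0.
\]
Since $F\neq0$ or $Z''\neq\varnothing$, it is enough to prove two statements:
\begin{enumerate}
\item if $F\neq0$, then $2r_1>\deg(Z'\cap F)$;
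\item if $Z''\neq\varnothing$, then $2r_2>\deg Z''$.
\end{enumerate}

We begin with (1). The divisor $F$ is part of the divisor of $G$, so it has no component in common with that of $Hs_D$. Hence $\deg(Z'\cap F)\leq F\cdot(L+D)$. By \eqref{eq:pick} we have $2r_1=F\cdot(L+M+\partial)$, so it suffices to show that $F\cdot(M+D^c)>0$.

Write $F=F_0+F_1$, where $F_1=\sum_\rho n_\rho D_\rho$ and $F_0$ has no boundary component. The support of $F_1$ is disjoint from $D$, because $G$ has no real zero on $D$. Therefore
\begin{equation}\label{eq:excess}
F\cdot(M+D^c)=F_0\cdot M+\sum_{D_\rho\subseteq D^c}t_\rho,\qquad t_\rho:=F\cdot D_\rho+n_\rho\,M\cdot D_\rho.
\end{equation}
If $n_\rho=0$, then $t_\rho=F\cdot D_\rho\geq0$, with strict inequality when $D_\rho$ meets $F$. If $n_\rho\geq1$, then
\[
t_\rho=L\cdot D_\rho+(n_\rho-1)\,M\cdot D_\rho\geq L\cdot D_\rho\geq0.
\]
So all terms on the right of \eqref{eq:excess} are nonnegative. Suppose that they all vanish. If $F_1\neq0$, then every boundary curve that meets $F_1$ lies in $D^c$ and must be a component of $F_1$. The support of $F_1$ would then be all of $\partial$, which is impossible. Thus $F=F_0$ is nef, and $F\cdot M=F\cdot D^c=0$. Neither $F$ nor $M$ is numerically trivial, since $F$ is effective and nonzero and $M\cdot D^c=L\cdot D^c>0$. By the Hodge index theorem, two such nef divisors with $F\cdot M=0$ satisfy $F^2=M^2=0$. This contradicts $L^2>0$, and (1) follows.

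For (2), put $e=\deg Z''>0$. The system $U'$ has a base point but no fixed component. Hence it contains two sections without common component, and $M^2\geq e$. In particular, $M\cdot\partial\geq3$.

Suppose first that the rational map defined by $U'$ has a curve as its image. This curve is rational, by L\"uroth's theorem. So $M\sim kM_1$ for some $k\geq1$, and $U'$ consists of forms of degree $k$ in two sections of $M_1$ without common component. Then $\dim U'\leq k+1$ and $M_1\cdot\partial\geq3$, and \eqref{eq:pick} gives
\[
2r_2\geq M^2+3k-2k>e.
\]

Otherwise, a general member $C$ of $U'$ is reduced and irreducible by Bertini's theorem. Its arithmetic genus is $p=1+\frac12M\cdot(M-\partial)$. The sheaf $\cF=\cI_{Z''/C}(M)$ on $C$ is torsion-free of rank one, and
\[
h^0(\cF)\geq\dim U'-1\geq1,\qquad \chi(\cF)=h^0(M)-1-e.
\]
If $h^1(\cF)=0$, this gives $r_2\geq e$. If $h^1(\cF)>0$, we apply the usual proof of Clifford's theorem; compare the appendix of \cite{EKS}. The space $\Hom(\cF,\omega_C)$ has dimension $h^1(\cF)$, and its nonzero elements are injective. Thus the kernel of
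\[
H^0(\cF)\otimes\Hom(\cF,\omega_C)\longrightarrow H^0(\omega_C)
\]
contains no tensor of rank one, which forces $h^0(\cF)+h^1(\cF)-1\leq p$. It follows that
\[
2h^0(\cF)\leq\chi(\cF)+p+1=M^2-e+2,
\]
and so $2r_2\geq 2h^0(M)-2h^0(\cF)-2\geq e+M\cdot\partial-2>e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
Let $V$ be the space of real sections of $L$, and let $V_I\subseteq V$ consist of those that vanish on $D$. These spaces are spanned by the monomials with exponents in $2\Delta$ and in $2\Delta\setminus2I$, respectively. Since $D$ is reduced and connected and $H^1(\cO_X)=0$, we have $H^1(\cO_X(-D))=0$. The Koszul sequence
\[
0\longrightarrow\cO_X(-D)\longrightarrow\cO_X(L)\oplus\cO_X(L-D)\longrightarrow\cI_Z(2L)\longrightarrow0
\]
therefore shows that $J:=GV+HV_I$ is the space of all real sections of $2L$ that vanish on $Z$.

We claim that $J$ contains a sum $\sum_jq_j^2$ in which the $q_j$ span $V$. If not, the kernel of $\Sym^2V\to H^0(\cO_Z(2L))$ misses the open cone of positive definite tensors. By separation, there is then a nonzero positive semidefinite bilinear form $Q$ on $V$ that vanishes on this kernel. Choose a real trivialization of $L$ on $Z$, and let $R$ be the real coordinate ring of $Z$. We obtain a restriction map $V\to R$ and a linear functional $\lambda$ on $R$ with $Q(q,q')=\lambda(qq')$.

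The radical of the form $\lambda(yy')$ on $R$ is a proper ideal. It defines a nonempty subscheme $Z'\subseteq Z$, on whose coordinate ring $R'$ the form is nondegenerate. All residue fields of $R'$ are $\CC$, so $R'$ contains a square root of $-1$ by Hensel's lemma. Multiplication by this element takes the form to its negative. Hence the form has signature zero, and a positive semidefinite subspace has dimension at most $\frac12\deg Z'$. The image of $V$ in $R'$ is such a subspace. This contradicts Lemma~\ref{lem:rank} and proves the claim.

The coefficient of $z^{2v}$ in $G$ is $g(e_v)\neq0$. Subtract from each $q_j$ a multiple of $G$ so as to cancel this monomial. The new sum $W=\sum_jq_j^2$ still lies in $J$, and it has no term $z^{4v}$. The new $q_j$ span the same space as the monomials of $V$ other than $z^{2v}$. Hence, for some $\delta>0$,
\[
W(z)\geq\delta\sum_{\alpha\in A\setminus\{v\}}z^{4\alpha}\qquad\text{for all } z\in(\RR\setminus\{0\})^2.
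\]
Now average over the four substitutions $z\mapsto(\pm z_1,\pm z_2)$, which fix $G$ and $H$. The average of $W$ has the form $(ga+hb)(z_1^2,z_2^2)$ with $a\in\RR^A$ and $b\in\RR^{A\setminus I}$. Dividing the resulting inequality by $w^2$ gives \eqref{eq:sos}. Finally, $ga+hb$ has no term $z^{2v}$ and $b$ has no term $z^v$, so $a$ has no term $z^v$.
\end{proof}

\section{Removal of lattice points}\label{sec:removal}

We prove Theorem~\ref{thm:main} by induction on the number of lattice points. The induction requires spaces in which the values of $f$ are restricted along an arc.

\begin{dfn}
For an arc $I$ of $\Delta$ and a set $S$ with $A\setminus I\subseteq S\subseteq A$, let
\[
\Omega(\Delta,I;S):=\{g+ih\in\Omega_\Delta\mid g\in\RR^A,\ h\in\RR^S,\ g>0\text{ on }K_I\}.
\]
We write $\Omega(\Delta,I)$ for $\Omega(\Delta,I;A\setminus I)$.
\end{dfn}

All our homotopy equivalences come from the following standard fact.

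\begin{lem}\label{lem:convex}
Let $\cT\subseteq\RR^k\times\RR^l$ be open, and suppose that the projection $\cT\to\RR^k$ has convex fibers. Then it is a homotopy equivalence onto its image.
\end{lem}
\begin{proof}
The projection has constant local sections, and a partition of unity combines them into a global section. The set $\cT$ retracts linearly onto its graph.
\end{proof}

The first step removes monomials from the imaginary part.

\begin{pro}\label{pro:imaginary}
The spaces $\Omega(\Delta,I;S)$ and $\Omega(\Delta,I)$ are homotopy equivalent.
\end{pro}
\begin{proof}
Let $\cT$ be the set of $(g,h,b)\in\RR^A\times\RR^S\times\RR^{A\setminus I}$ such that
\[
g>0\text{ on }K_I\quad\text{and}\quad hb>0\text{ on }\{x\in K\mid g(x)=0\}.
\]
This set is open, since $K$ is compact. The projections to $g+ih$ and to $g+ib$ have convex fibers, and they take values in $\Omega(\Delta,I;S)$ and $\Omega(\Delta,I)$. By Lemma~\ref{lem:convex}, we need only show that they are surjective. For the second projection one takes $h=b$.

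For the first, let $g+ih\in\Omega(\Delta,I;S)$. A general $\tilde h\in\RR^A$ near $h$ has Newton polygon $\Delta$, is coprime to $g$, and has the same sign as $h$ at each zero of $g$ on $K$. Apply Theorem~\ref{thm:sos} to $g$, $\tilde h$, and any vertex $v\in I$. The right side of \eqref{eq:sos} vanishes only at $e_v$, and $g(e_v)>0$. Hence $\tilde hb>0$ at each zero of $g$, and $(g,h,b)\in\cT$.
\end{proof}

The second step removes a monomial from the real part. Let $v\in I$ be a vertex, and suppose that $\Delta$ has an edge $E$ with
\begin{equation}\label{eq:edge}
E\not\subseteq I\quad\text{and}\quad v\notin E.
\end{equation}
Put $A'=A\setminus\{v\}$, and assume for now that its convex hull $\Delta'$ is two-dimensional. Then $A'=\Delta'\cap\ZZ^2$. We write $K'$ and $w'$ for the analogues of $K$ and $w$.

Let $T$ be the union of the edges of $\Delta'$ that do not lie in the boundary of $\Delta$. These are the edges whose defining inequality is violated by $v$. They form a path between the two boundary lattice points of $\Delta$ that are adjacent to $v$. The set
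\[
I':=(I\cap\Delta')\cup T
\]
is a connected union of edges of $\Delta'$ that omits $E$, so it is an arc. Also, $A'\setminus I'\subseteq A\setminus I\subseteq A'$.

The two compactifications are related by the continuous map
\[
\pi\colon K\setminus\{e_v\}\to K',\qquad \pi(x)=\bigl(x_\alpha/(1-x_v)\bigr)_{\alpha\in A'}.
\]
A polynomial $a\in\RR^{A'}$ has the same sign at $x$ and at $\pi(x)$.

\begin{lem}\label{lem:pi}
The map $\pi$ has the following properties.
\begin{enumerate}
\item Its image contains $K'\setminus K'_T$, and $K'_{I'}\setminus K'_T\subseteq\pi(K_I\setminus\{e_v\})\subseteq K'_{I'}$.
\item The set of limit points of $\pi(x)$ as $x\to e_v$ is $K'_T$.
\end{enumerate}
\end{lem}
\begin{proof}
For each face $\Gamma\neq\{v\}$ of $\Delta$, the map $\pi$ takes the stratum of $\Gamma$ onto that of $\Gamma\cap\Delta'$. Every face of $\Delta'$ not contained in $T$ is of the form $\Gamma\cap\Delta'$, and it lies in $I'$ exactly when $\Gamma\subseteq I$. This gives (1).

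By density, it is enough in (2) to let $x$ come from points $z\in\RR^2_+$. Let $\mu$ be the outer normal of an edge in $T$. As $\tau\to\infty$, the point $(\tau^{\mu_1}z_1,\tau^{\mu_2}z_2)$ tends to $e_v$ in $K$. Its limit in $K'$ runs through the stratum of that edge as $z$ varies. The set of limit points is closed, so it contains $K'_T$.

Conversely, suppose that a sequence in $\RR_+^2$ converges in $K'$ to a point in the stratum of a face $\Gamma'\not\subseteq T$. Fix $u\in\Gamma'\cap A'$. Along the sequence, $z^{\alpha-u}$ is bounded for $\alpha\in A'$, and $z^{u-\alpha}$ is bounded for $\alpha\in\Gamma'\cap A'$. These exponents generate the tangent cone of $\Delta'$ along $\Gamma'$. No edge containing $\Gamma'$ belongs to $T$, so this cone contains $v-u$. Thus $z^{v-u}$ is bounded, and the sequence cannot tend to $e_v$.
\end{proof}

\begin{pro}\label{pro:real}
The spaces $\Omega(\Delta,I)$ and $\Omega(\Delta',I';A\setminus I)$ are homotopy equivalent.
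\end{pro}
\begin{proof}
For $h\in\RR^{A\setminus I}$, let $N(h)$ be the set of zeros of $h$ in $K\setminus\{e_v\}$. It contains $K_I\setminus\{e_v\}$. Let $\cT$ be the set of $(g,a,h)\in\RR^A\times\RR^{A'}\times\RR^{A\setminus I}$ such that
\[
g>0\text{ on }K_I,\qquad a>0\text{ on }K'_{I'},\qquad ga>0\text{ on }N(h).
\]
This set is open. Indeed, by Lemma~\ref{lem:pi}(2), the first two conditions give an open neighborhood $O$ of $e_v$ such that $g(x)$ and $a(\pi(x))$ have a positive lower bound on $O\setminus\{e_v\}$. This persists under small changes of the coefficients, and the third condition is open on the compact set $K\setminus O$.

The projections of $\cT$ to $g+ih$ and to $a+ih$ have convex fibers. The first takes values in $\Omega(\Delta,I)$. The second takes values in $\Omega(\Delta',I';A\setminus I)$, since by Lemma~\ref{lem:pi}(1) each zero of $h$ on $K'$ lies in $K'_T$ or in $\pi(N(h))$. Again it remains to prove that both are surjective.

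Let $a+ih\in\Omega(\Delta',I';A\setminus I)$. Then $a$ has no zero on $N(h)$. It is positive on $K_I\setminus\{e_v\}$, and on $O\setminus\{e_v\}$ for some open neighborhood $O$ of $e_v$. The set $N(h)\setminus O$ is compact. Hence $(a+\varepsilon z^v,a,h)\in\cT$ for small $\varepsilon>0$.

Now let $g+ih\in\Omega(\Delta,I)$. If $h=0$, then $g>0$ on $K$ and we take $a=w'$. Otherwise, choose $\tilde g\in\RR^A$ near $g$ that has Newton polygon $\Delta$, is coprime to $h$, and has the same sign as $g$ at each zero of $h$ on $K$. Theorem~\ref{thm:sos} gives $a_0\in\RR^{A'}$ and $b\in\RR^{A\setminus I}$ with $\tilde ga_0+hb>0$ on $K\setminus\{e_v\}$. In particular, $ga_0>0$ on $N(h)$. For $x\neq e_v$ near $e_v$ we also get
\[
a_0(\pi(x))\ >\ -h(\pi(x))\,\frac{b(x)}{\tilde g(x)}.
\]
The right side tends to zero as $x\to e_v$, because $h$ is bounded on $K'$ and $b(e_v)=0$. So $a_0\geq0$ on $K'_T$ by Lemma~\ref{lem:pi}(2), and on all of $K'_{I'}$ by Lemma~\ref{lem:pi}(1). Thus $a=a_0+\varepsilon w'$ is positive on $K'_{I'}$ for every $\varepsilon>0$. It is also positive on the part of $N(h)$ where $g>0$. The part of $N(h)$ where $g<0$ is compact, so $a$ is negative there when $\varepsilon$ is small. Then $(g,a,h)\in\cT$.
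\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|A|$ that $\Omega(\Delta,I)$ is contractible whenever there are a vertex $v\in I$ and an edge $E$ satisfying \eqref{eq:edge}. The theorem is the case $I=\{v\}$, since $\Omega(\Delta,\{v\})=\{f\in\Omega_\Delta\mid c_v>0\}$.

Suppose that $\Delta'$ is two-dimensional. By Propositions~\ref{pro:real} and~\ref{pro:imaginary}, the space $\Omega(\Delta,I)$ is homotopy equivalent to $\Omega(\Delta',I')$. The arc $I'$ omits $E$ and contains another edge of $\Delta'$, so it contains a vertex outside $E$. Hence the induction hypothesis applies.

Otherwise $A'\subseteq E$, and $K$ is the cone over $K_E$ with apex $e_v$. Each $f\in\Omega(\Delta,I)$ is positive at $e_v$ and is affine on the segments of this cone that issue from $e_v$. As $f$ has no zero, it takes no value in $(-\infty,0]$. Therefore $(1-\tau)f+\tau w$, for $0\leq\tau\leq1$, contracts $\Omega(\Delta,I)$ to $w$.
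\end{proof}

\section{Monodromy and Mellin--Barnes integrals}\label{sec:monodromy}

Let $\Delta_1,\dots,\Delta_m\subseteq\RR^2$ be lattice polygons or segments whose Minkowski sum is two-dimensional. In this section $A$ denotes the $(m+2)\times r$ Cayley matrix. It has a column $(\mathbf e_j,\alpha)$ for each $j$ and each $\alpha\in\Delta_j\cap\ZZ^2$, where $\mathbf e_j$ is the $j$th unit vector of $\ZZ^m$. A point $c\in\CC^r$ is a tuple $(f_1,\dots,f_m)$ of polynomials, and we put $f=f_1\cdots f_m$. Let $\Sigma_A\subseteq\CC^r$ be the zero set of the principal $A$-determinant \cite[Ch.~10]{GKZ}. This hypersurface is invariant under $c\mapsto\theta\cdot c$, and outside it each $f_j$ has Newton polygon $\Delta_j$.

Given $\theta\in\RR^2$ outside $\overline{\cA'_f}$, and branches of the $\log f_j$ on $\Arg^{-1}(\theta)$, the Euler--Mellin integral is
\[
M^\theta(s,t,c)=\int_{\Arg^{-1}(\theta)}\frac{z_1^{s_1}z_2^{s_2}}{f_1(z)^{t_1}\cdots f_m(z)^{t_m}}\,\frac{dz_1\wedge dz_2}{z_1z_2}.
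\]
By \cite[\S\S2--3]{BFP}, it converges when all $\Re t_j>0$ and $\Re s$ is interior to $\sum_j(\Re t_j)\Delta_j$. Moreover, it equals an entire function $\Phi^\theta(s,t,c)$ of $(s,t)$ times a product of Gamma functions that depends only on the polygons. By \cite[\S4]{BFP}, the germ of $\Phi^\theta$ at $c\notin\Sigma_A$ solves the $A$-hypergeometric system $H_A(-t,-s)$.

The simplest of these germs has a Mellin--Barnes representation, as in \cite[\S5]{BFP}. We recall it in the form that we need. Let $k=r-m-2$, let $b_1,\dots,b_r\in\ZZ^k$ be the rows of a matrix whose columns are a basis of $\ZZ^r\cap\ker A$, and let $g_A$ be the index of $A\ZZ^r$ in $\ZZ^{m+2}$. For $(s,t)$ in the domain of convergence, choose $\gamma\in\CC^r$ with $A\gamma=(t,s)$ and all $\Re\gamma_l>0$. If all $\Re c_l>0$, then, with principal branches,
\begin{equation}\label{eq:MB}
M^0(s,t,c)=\frac{1}{g_A\,(2\pi i)^k\prod_j\Gamma(t_j)}\int_{(i\RR)^k}\prod_{l=1}^r\Gamma(\gamma_l+\<b_l,u\>)\,c_l^{-\gamma_l-\<b_l,u\>}\,du.
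\end{equation}
Indeed, $M^0\prod_j\Gamma(t_j)$ is the integral of the Schwartz function $\exp(\<\gamma,y\>-\sum_lc_le^{y_l})$ over $y=A^T\xi$, $\xi\in\RR^{m+2}$. Fourier inversion turns this into an integral over $\ker A$, which is \eqref{eq:MB}.

\begin{thm}\label{thm:monodromy}
Fix $c^0\in\RR_+^r\setminus\Sigma_A$. Let $c\in\CC^r\setminus\Sigma_A$, let $\theta\notin\overline{\cA'_f}$, and choose any branches of the $\log f_j$ on $\Arg^{-1}(\theta)$. Then there is a path from $c^0$ to $c$ in $\CC^r\setminus\Sigma_A$ along which the principal germ $\Phi^0$ continues to $\Phi^\theta$, for all $(s,t)\in\CC^{m+2}$ simultaneously.

In particular, every Euler--Mellin integral in two variables is an analytic continuation of the Mellin--Barnes integral \eqref{eq:MB}, and all Euler--Mellin solutions of $H_A(-t,-s)$ at $c$ lie in one orbit of the monodromy group.
\end{thm}
\begin{proof}
Let $\widetilde\Omega$ be the covering space of $\prod_j\Omega_{\Delta_j}$ whose points are tuples $(f_j)$ together with branches of $\log f_j$ on $\RR^2_+$. Choose a vertex $v_j$ of each $\Delta_j$, and let $w_j$ be the sum of the monomials in $\Delta_j$. Each branch of $\log(f_j/w_j)$ extends continuously to the compactification, where it is determined by its value at $e_{v_j}$. Hence
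\[
\widetilde\Omega\ \cong\ \CC^m\times\prod_j\{f_j\in\Omega_{\Delta_j}\mid c_{v_j}=1\}.
\]
This is a contractible complex manifold, by Theorem~\ref{thm:main} and Example~\ref{ex:segment}.

The functions $\log(f_j/w_j)$ are bounded on $\RR_+^2$, locally uniformly on $\widetilde\Omega$. So the integral over $\RR_+^2$ is jointly holomorphic on the product of the domain of convergence and $\widetilde\Omega$. After division by the Gamma factors it is entire in $(s,t)$ at each point of $\widetilde\Omega$. By Hartogs' lemma, it defines a holomorphic function $\Phi$ on $\CC^{m+2}\times\widetilde\Omega$.

By \eqref{eq:closure}, the tuple $\theta\cdot c$ with the chosen branches is a point of $\widetilde\Omega$. Let $\Psi$ be the germ of $\Phi$ at this point. The preimage of $\Sigma_A$ is a proper analytic subset of $\widetilde\Omega$, so its complement is connected. We thus obtain a path from $c^0$ to $\theta\cdot c$ that avoids $\Sigma_A$ and continues $\Phi^0$ to $\Psi$.

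Rescaling $z$ by $\lambda\in\RR_+^2$ shows that $\Psi$ is multiplied by $\lambda^{-s}$ when each $c_\alpha$ is multiplied by $\lambda^\alpha$. By analyticity, $\Psi(\varphi\cdot c')=e^{-i\<s,\varphi\>}\Psi(c')$ for small $\varphi\in\RR^2$ and $c'$ near $\theta\cdot c$. Now follow the path $\tau\mapsto((1-\tau)\theta)\cdot c$, $0\leq\tau\leq1$, which also avoids $\Sigma_A$. The continuation of $\Psi$ along it is given by the germs
\[
c'\longmapsto e^{i\tau\<s,\theta\>}\,\Psi((\tau\theta)\cdot c').
\]
At $\tau=1$ this germ is $\Phi^\theta$, as one sees by rotating $\Arg^{-1}(\theta)$ onto $\RR^2_+$.
\end{proof}

Since the path does not depend on $(s,t)$, the theorem also applies to derivatives in the parameters. Such derivatives produce the special solutions at the rank-jumping parameter in \cite[\S6]{BFP}. In that univariate example they were found to be independent of the component. This is a general phenomenon.

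\begin{cor}
Fix $(s_0,t_0)\in\CC^{m+2}$ and a linear differential operator $P$ in $(s,t)$ with constant coefficients. Consider the germs $(P\Phi^\theta)(s_0,t_0,\cdot)$, for all choices of $c$, $\theta$, and branches. If one of them is algebraic, then all are branches of the same algebraic function. If one of them is rational, or zero, then all are equal to it.
\end{cor}

\begin{remark}
Theorem~\ref{thm:monodromy} allows coefficients of $c$ to vanish, so it covers the integrals of sparse polynomials as well. The path, however, may pass through polynomials with more terms.
\end{remark}

\section{An example beyond the lopsided case}\label{sec:example}

Let $\Delta_0$ be the triangle with vertices $(1,0)$, $(0,1)$, and $(-1,-1)$, and consider
\[
q_c=c+z_1+z_2+\frac1{z_1z_2}.
\]
The function $q_0$ maps $\RR_+^2$ properly onto $[3,\infty)$. Hence $q_c\in\Omega_{\Delta_0}$ exactly when $c\notin(-\infty,-3]$. For $-3<c<0$ the terms of $q_c$ do not lie in an open half-plane. Even so, a small change of $c$ puts them in one.

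Powers of $q_c$ behave differently. Take $c=-3+i$ and $k\geq7$, and let $\Delta$ be any lattice polygon that contains $k\Delta_0$. On $\RR_+^2$, a continuous argument of $q_c^k$ takes all values in $(0,k\pi/2]$, and $\Re q_c^k>0$ outside a compact set. Put
\[
f=q_c^k+\varepsilon w,\qquad w=\sum_{\alpha\in\Delta\cap\ZZ^2}z^\alpha,
\]
with $\varepsilon>0$ small. Outside the compact set we have $\Re f\geq\varepsilon w$, and on it the first term dominates. So $f\in\Omega_\Delta$, and the argument of $f$ varies by more than $3\pi$ on $\RR_+^2$.

If the coefficients of a polynomial $p$ lie in an open half-plane, then its argument varies by less than $\pi$. The quotient $f/p$ therefore takes a negative value on $\RR_+^2$, and the segment from $f$ to $p$ leaves $\Omega_\Delta$. Thus no such polynomial can be reached from $f$ along a straight line. By Theorem~\ref{thm:main}, there is nevertheless a path in $\Omega_\Delta$ from $f$ to $w$. Along it, the Euler--Mellin integral of $f$ continues to the Mellin--Barnes integral \eqref{eq:MB}.

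\end{document}
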